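# The universal property of the Nygaard filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holeman proved that relative prismatic cohomology is left adjoint to reduction modulo $I$ on derived δ-rings. We prove that prismatic cohomology together with its Nygaard filtration is left adjoint to $\mathrm{gr}^0$ on a category of filtered δ-rings defined by two elementary axioms. Holeman's theorem follows by localization. The filtered functor is fully faithful, and we determine its image. The theory works for nonconnective rings and without completion, and we find exactly the bases over which full faithfulness holds.

## 1. Introduction

Throughout, $A$ is a δ-ring over $\mathbb Z_{(p)}$ with Frobenius $\varphi$, and $I\subset A$ is an invertible ideal. Put $\bar A=A/I$, $J=(p,I)$ and $M\{n\}=M\otimes_{\bar A}(I/I^2)^{\otimes n}$. A hat denotes derived $J$-completion, and tensor products are derived. We write $\mathrm{DAlg}$ for derived commutative rings [R] and $\mathrm{DAlg}^\delta$ for derived δ-rings [H]; these need not be connective. Prismatic cohomology is $\Delta_{R/A}$, and $\Delta^{(1)}_{R/A}=(\varphi_A^*\Delta_{R/A})^\wedge$.

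### Previous results

Holeman [H] proved that, over a prism, the left adjoint of
$$-\otimes_A\bar A:\widehat{\mathrm{DAlg}}{}^\delta_A\to\widehat{\mathrm{DAlg}}_{\bar A}$$
agrees on animated rings with $R\mapsto\Delta_{R/A}$. This functor is not fully faithful, since its unit $R\to\Delta_{R/A}/I$ is not an equivalence for $R=\bar A\langle x\rangle$. The theorem also does not describe the Nygaard filtration, which is constructed by quasisyntomic descent and Kan extension [BS, §15], [BL, §5.1].

The closest related results are these.

- Hodge-filtered de Rham and infinitesimal cohomology are left adjoints to $\mathrm{gr}^0$, by Raksit [R] and Antieau [An]. The introduction of [An] lists the extension of Holeman's work to the prismatic filtrations as a future project.
- Sahai [S] proves in characteristic $p$ that the filtered prismatization is the relative spectrum of Nygaard-filtered cohomology, and announces the mixed characteristic case. He expects that an analogue of Holeman's argument exists, but does not pursue it.
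- Antieau, Hübner, Kubrak and Nuiten [AHKN] prove that the different definitions of derived δ-rings agree.

To my knowledge, no analogue of Holeman's adjunction was known for the Nygaard filtration.

### The new result

Let $\mathcal C$ be the ∞-category of modules over the filtered ring $I^\star A$, with decreasing filtrations indexed by $n\ge0$. For $X\in\mathcal C$ put
$$G_nX=I^{-n}\otimes_AF^nX,\qquad G_\infty X=\operatorname{colim}_nG_nX,$$
$$\mathrm{Hdg}^nX=\operatorname{cofib}(\mathrm{gr}^{n-1}X\{1\}\to\mathrm{gr}^nX).$$
The maps here come from multiplication by $I$. Since $\mathrm{gr}^nX\{-n\}=\operatorname{cofib}(I\otimes G_{n+1}X\to G_nX)$, we have
$$G_\infty X\otimes_A\bar A=\operatorname{colim}_n\mathrm{gr}^nX\{-n\},\tag{1}$$
and the successive cofibres in this colimit are $\mathrm{Hdg}^nX\{-n\}$.

**Definition.** A *strict δ-frame* is a δ-$A$-algebra $D$ with an exhaustive multiplicative filtration $G_0\subset G_1\subset\cdots$ by $A$-submodules, with $1\in G_0$ and $IG_{n+1}\subset G_n$, such that
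$$\delta(G_n)\subset G_{pn}\qquad\text{and}\qquad\varphi(D)\subset G_0.$$
Its underlying object of $\mathcal C$ is $F^n=I^n\otimes G_n$.

In §3 we derive this notion, just as derived rings are obtained from rings. The result is an ∞-category $\mathrm{Fr}_A$ of *δ-frames*.

**Theorem.** The functor $\mathrm{gr}^0:\mathrm{Fr}_A\to\mathrm{DAlg}_{\bar A}$ has a left adjoint $R\mapsto\mathcal N_R$. Put $\mathcal D_R=G_\infty\mathcal N_R$.

1. The functor $\mathcal D$ is left adjoint to $-\otimes_A\bar A:\mathrm{DAlg}^\delta_A\to\mathrm{DAlg}_{\bar A}$. For every $R$, Frobenius gives an equivalence $\varphi_A^*\mathcal D_R\simeq F^0\mathcal N_R$.

2. The functor $\mathcal N$ is fully faithful if and only if
$$p\in I+\varphi^j(I)A\quad\text{for all }j\ge1.\tag{$*$}$$
Every prism satisfies $(*)$.

3. If $(*)$ holds, then for every derived $\bar A$-algebra $R$ there are natural multiplicative equivalences $\mathrm{Hdg}^n\mathcal N_R\simeq\bigwedge^n\mathbb L_{R/\bar A}[-n]$. Thus $\mathcal D_R/I$ has an exhaustive increasing filtration with graded pieces $\bigwedge^n\mathbb L_{R/\bar A}[-n]\{-n\}$.

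4. If $(A,I)$ is a bounded prism and $R$ is animated, there are natural equivalences
$$\widehat{\mathcal D}_R\simeq\Delta_{R/A},\qquad\widehat{\mathcal N}_R\simeq\mathrm{Fil}^\star_N\Delta^{(1)}_{R/A},$$
of derived δ-rings and of filtered derived rings respectively, compatible with Frobenius. Hence, for every $J$-complete δ-frame $B$,
$$\operatorname{Map}_{\mathrm{Fr}_A}\big(\mathrm{Fil}^\star_N\Delta^{(1)}_{R/A},B\big)\simeq\operatorname{Map}_{\mathrm{DAlg}_{\bar A}}(R,\mathrm{gr}^0B).$$

5. If $(*)$ holds, $\widehat{\mathcal N}$ embeds $p$-complete derived $\bar A$-algebras fully faithfully in $J$-complete δ-frames. A complete δ-frame $B$ lies in the image if and only if the natural maps
$$(\varphi_A^*G_\infty B)^\wedge\to F^0B,\qquad\big(\textstyle\bigwedge^n\mathbb L_{\mathrm{gr}^0B/\bar A}\big)^\wedge[-n]\to\mathrm{Hdg}^nB\quad(n\ge0)$$
are equivalences.

Boundedness in (4) is the hypothesis under which [BS] defines these objects. Holeman's theorem is the first assertion of (1) together with the first equivalence of (4), and our proof does not use it. What is new is the filtered universal property, statements (2) and (5), and the Hodge–Tate comparison (3) for nonconnective rings and without completion.

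For example, $(\mathbb Z_{(p)}[q],([p]_q))$ with $\varphi(q)=q^p$ satisfies $(*)$, because $\varphi^j([p]_q)\equiv p$ modulo $[p]_q$. The theorem is relative: I make no claim about the absolute Nygaard filtration of a general ring.

**Sources of ideas.** An operation from Nygaard degree $n$ to degree $pn$ was used by Antieau, Krause and Nikolaus [AKN, §3] to find generators for prismatic envelopes. The word "frame" is borrowed from the theory of displays of Zink and Lau. Section 2 adapts the right-left extension method of [BM]; see also [H] and [AHKN]. Section 4 is modelled on the Witt vector presentation of the filtered prismatization of $\mathbb A^1$, due to Drinfeld and Bhatt–Lurie [Bh].

## 2. Extending functors

In this section $\mathcal M$ is the ∞-category of additive functors $\mathcal P^{op}\to\mathrm{Sp}$, where $\mathcal P$ is a small idempotent complete additive category. It carries its standard t-structure. The basic example is $\mathrm{Mod}_k$, with $\mathcal P$ the finite projective modules. An object is *flat* if it is a filtered colimit of objects of $\mathcal P$.

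Let $\mathcal M'$ be another such category. A functor $\mathcal M\to\mathcal M'$ is *polynomial* if it preserves sifted colimits and is $n$-excisive for some $n$. We use the following facts from [BM, §3], [R, §4.2] and [An, §3].

- **(P1)** Restriction to $\mathcal P$ identifies polynomial functors with functors $\mathcal P\to\mathcal M'$ of finite Eilenberg–Mac Lane degree.
- **(P2)** Polynomial functors are closed under composition and preserve totalizations of coskeletal cosimplicial objects.

Call a functor *tame* if it is a sequential colimit of polynomial functors that send $\mathcal P$ to coconnective objects. Call an endofunctor *flat-tame* if these polynomial functors can be chosen to preserve flat objects.

Let $\mathcal E$ be the category of algebras over a monad on $\mathcal M'$ that preserves sifted colimits. A functor to $\mathcal E$ is tame if its underlying functor to $\mathcal M'$ is.

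**Lemma 2.1.**

(i) Let $\Phi,\Psi:\mathcal M\to\mathcal E$, where $\Phi$ preserves sifted colimits and $\Psi$ is tame. Then $\operatorname{Map}(\Phi,\Psi)\simeq\operatorname{Map}(\Phi|_{\mathcal P},\Psi|_{\mathcal P})$. In particular, equivalences between tame functors are detected on $\mathcal P$.

(ii) For flat-tame endofunctors, monad structures and maps of monads extend uniquely from the category of flat objects.

(iii) Let $S$ be a flat-tame monad, with free algebra functor $\mathsf F$. Suppose that $\Phi,\Psi:\mathrm{Alg}_S\to\mathcal E$ preserve sifted colimits and that $\Phi\mathsf F$ and $\Psi\mathsf F$ are tame. Then a natural transformation $\Phi\to\Psi$ on flat algebras extends uniquely to all algebras. Equivalences extend to equivalences.

*Proof.* (i) Let $\mathcal Q\subset\mathcal M$ consist of the bounded complexes of objects of $\mathcal P$ in cohomological degrees $\ge0$. Every compact object is an iterated suspension of an object of $\mathcal Q$. So $\mathcal M$ is the category of right exact functors $\mathcal Q^{op}\to\mathrm{Sp}$.

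By [HA, 1.4.2.22], the restricted Yoneda functor from $\mathcal M$ to presheaves of spaces on $\mathcal Q$ is therefore fully faithful. Thus each $X$ is the colimit of $\mathcal Q_{/X}\to\mathcal M$. The index category has finite coproducts, so it is sifted. Hence $\Phi$ is left Kan extended from $\mathcal Q$.

By Dold–Kan, each $Y\in\mathcal Q$ is $\operatorname{Tot}P^\bullet$ for a coskeletal cosimplicial object of $\mathcal P$. Filtered colimits commute with totalizations of coconnective objects, so (P2) gives
$$\Psi(Y)\simeq\operatorname{Tot}\Psi(P^\bullet).\tag{2}$$
Also $\operatorname{Map}(Y,-)=|\operatorname{Map}(P^\bullet,-)|$ on $\mathcal P$. So (2) says that $\Psi|_{\mathcal Q}$ is right Kan extended from $\mathcal P$. The two Kan extension properties prove (i).

(ii) Flat-tame endofunctors are closed under composition. Restriction to flat objects is monoidal, and it is fully faithful by (i).

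(iii) Let $U$ be the forgetful functor. The bar resolution gives $\Phi=|\Phi\mathsf FS^\bullet U|$, and adjunction gives
$$\operatorname{Map}(\Phi\mathsf FS^nU,\Psi)\simeq\operatorname{Map}(\Phi\mathsf FS^n,\Psi\mathsf F).$$
Both formulas also hold after restriction to flat objects. Now apply (i). For the last assertion, extend the inverse. ∎

## 3. δ-frames

Let $P_n\in\mathcal C$ corepresent $G_n$. Explicitly, $F^mP_n=I^{\max(m,n)}$, so $G_mP_n=I^{\max(n-m,0)}$. We have $P_n\otimes P_m=P_{n+m}$, and $\mathrm{Hdg}^*P_n$ is $\bar A\{n\}$ in weight $n$.

Let $\mathcal P$ consist of the retracts of finite sums of the $P_n$. Then $(\mathcal C,\mathcal P)$ is as in §2, and it is a derived algebraic context in the sense of [R].

The functor $\iota M=I^\star A\otimes_AM$ embeds $\mathrm{Mod}_A$ fully faithfully in $\mathcal C$, with left adjoint $G_\infty$ and right adjoint $F^0$. The functors $\iota,G_\infty,F^0,\mathrm{gr}^0,\mathrm{Hdg}^*$ are symmetric monoidal and preserve colimits and finite projective objects. So they commute with $\mathrm{LSym}$ and induce colimit-preserving functors on derived algebras [R, §4.2].

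We will use the identity
$$\delta(ab)=a^p\delta(b)+\delta(a)\varphi(b).\tag{3}$$
We also use the sum formula: $\delta(a+b)-\delta(a)-\delta(b)$ is a homogeneous integer polynomial of degree $p$ in $a,b$. Since $\varphi(J)\subset J$, these imply $\delta(J^N)\subset J^{N-1}$.

### Free strict δ-frames

Let $P=\bigoplus_{i=1}^rP_{n_i}$, and let $D$ be the free δ-$A$-algebra on $z_1,\dots,z_r$. Put
$$z_{ij}=\delta^j(z_i),\qquad y_{ij}=\varphi(z_{ij})=z_{ij}^p+pz_{i,j+1}.$$
Give $z_{ij}$ *weight* $p^jn_i$ and $y_{ij}$ weight $0$. Call a monomial $m=\prod z_{ij}^{a_{ij}}y_{ij}^{b_{ij}}$ *reduced* if all $a_{ij}<p$, and write $w(m)$ for its weight.

**Lemma 3.1.** The reduced monomials form an $A$-basis of $D$. The filtration
$$G_n=\bigoplus_{m\text{ reduced}}I^{\max(w(m)-n,0)}\,m$$
makes $D$ the free strict δ-frame $T(P)$ on $P$. In particular, $T(P)=\bigoplus_mP_{w(m)}$ is flat.

*Proof.* The ring $D$ is polynomial on the $z_{ij}$. A reduced monomial equals $\prod z_{ij}^{a_{ij}+pb_{ij}}$ plus terms of smaller polynomial degree. This gives the basis.

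Repeatedly substituting $z_{ij}^p=y_{ij}-pz_{i,j+1}$ writes any monomial of weight $w$ as an integer combination of reduced monomials of weight at most $w$. So the filtration is multiplicative. It is exhaustive, $IG_{n+1}\subset G_n$, and $\varphi(D)\subset A[y_{ij}]\subset G_0$.

Put $G_n'=\{g\in G_n:\delta(g)\in G_{pn}\}$. These are increasing additive subgroups, by the sum formula. By (3), $G'_nG'_m\subset G'_{n+m}$. Since $I^pG_{pn+p}\subset G_{pn}$, identity (3) also gives $IG'_{n+1}\subset G'_n$. Finally $A\subset G_0'$, $y_{ij}\in G_0'$ and $z_{ij}\in G'_{p^jn_i}$. Hence $G'_n=G_n$, and $D$ is a strict δ-frame.

A δ-map from $D$ to a strict δ-frame that sends each $z_i$ into $G_{n_i}$ sends $z_{ij}$ into $G_{p^jn_i}$ and $y_{ij}$ into $G_0$. It therefore preserves the filtrations, which proves freeness. ∎

Passing to retracts and filtered colimits, we obtain a monad $T$ on flat objects and a map of monads $\mathrm{Sym}\to T$.

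Give $z_{ij}$ *degree* $p^j$, so that $y_{ij}$ has degree $p^{j+1}$. The operation $\delta$ multiplies the degree of a homogeneous element by $p$. So the resulting decomposition $T=\bigoplus_{k\ge0}T_k$ is natural in $P$. Lemma 3.1 shows that $T_k$ preserves $\mathcal P$, that $T_0$ is constant, and that
$$T_k(P\oplus P')=\bigoplus_{a+b=k}T_a(P)\otimes T_b(P').\tag{4}$$
By induction, $T_k$ has Eilenberg–Mac Lane degree at most $k$.

### Derived δ-frames

Extend each $T_k$ to $\mathcal C$ by (P1), and put $T=\bigoplus T_k$. By Lemma 2.1(ii), $T$ is a monad receiving a map from $\mathrm{LSym}$.

**Definition 3.2.** A *δ-frame* is a $T$-algebra in $\mathcal C$. These form the presentable ∞-category $\mathrm{Fr}_A$. A δ-frame is *complete* if every $F^n$ is derived $J$-complete.

**Proposition 3.3.**

(i) The forgetful functor $\mathrm{Fr}_A\to\mathrm{DAlg}(\mathcal C)$ preserves limits and colimits.

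(ii) The functor $\iota$ identifies $\mathrm{DAlg}^\delta_A$ with the δ-frames whose underlying object lies in $\iota\mathrm{Mod}_A$, compatibly with underlying derived algebras. This inclusion has left adjoint $G_\infty$ and right adjoint $F^0$.

(iii) For a δ-frame $B$, the relative Frobenius of $G_\infty B$ factors naturally as $\varphi_A^*G_\infty B\to F^0B\to G_\infty B$ in $\mathrm{DAlg}^\delta_A$.

(iv) The inclusion of complete δ-frames has a left adjoint, given by completion of the underlying object.

*Proof.* (i) Limits and sifted colimits are computed in $\mathcal C$, and $T(0)$ is the unit. By bar resolutions, it remains to show that $TX\otimes TY\to T(X\oplus Y)$ is an equivalence. This follows from (4) and Lemma 2.1(i), applied to $\mathcal C\times\mathcal C$.

For (ii) and (iv) we use the following case of [HA, 2.2.1.9]. Suppose $T$ preserves the maps inverted by a localization of $\mathcal C$. Then the $T$-algebras with local underlying object form a reflective subcategory, and the reflection is computed in $\mathcal C$.

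(ii) The maps $T\iota\to\iota G_\infty T\iota$ and $G_\infty T\to G_\infty T\iota G_\infty$ are equivalences on finite projective objects, by Lemma 3.1. By Lemma 2.1(i) they are equivalences everywhere. So $T$ restricts to a flat-tame monad $H'$ on $\mathrm{Mod}_A$, and $T$ preserves $G_\infty$-equivalences. On flat modules, $H'$ is the ordinary free δ-algebra monad.

Let $H$ be the monad of $\mathrm{DAlg}^\delta_A$ over $\mathrm{Mod}_A$. By its construction ([H, §§2.3–2.4]; see also [AHKN]), it preserves sifted colimits and agrees with $H'$ on flat modules. Moreover, the functor
$$V\mapsto H(A\otimes_{\mathbb Z}V)=A\otimes_{\mathbb Z}\mathrm{LSym}^\delta(V)$$
is tame. Lemma 2.1(i) gives a map $H\to H'$ and shows that it is an equivalence on all modules $A\otimes_{\mathbb Z}V$. Every $A$-module is a geometric realization of such modules, so $H\simeq H'$. Lemma 2.1(ii) identifies the monad structures and the maps from $\mathrm{LSym}_A$.

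This gives the identification and the left adjoint. The inclusion preserves colimits by (i), so it has a right adjoint. It commutes with free algebra functors, so that right adjoint is $F^0$ on underlying objects.

(iii) If $B$ is flat, then $F^0B\subset G_\infty B$. The image of Frobenius lies in $F^0B$, because $B$ is a quotient of the strict δ-frame $T(B)$. Extend this factorization by Lemma 2.1(iii).

(iv) Let $\kappa=\bar A\otimes_{\mathbb Z}\mathbb F_p$, which is perfect over $A$. Call $Z$ *acyclic* if $\kappa\otimes_AZ=0$, or equivalently $\widehat Z=0$. If $X\to Y$ has fibre $Z$, then $TY=TX\otimes_{TZ}T(0)$ by (i). So it suffices to prove that, for acyclic $Z$, every $T_kZ$ with $k>0$ is acyclic.

This property of $Z$ says that $\kappa\otimes TZ$ is an initial algebra, so by (i) it is closed under colimits. The Čech complex for generators of $J$ shows that acyclic objects are generated under colimits by the objects $P[1/f][-m]$, where $P$ is a finite sum of the $P_n$, $f\in J$ and $m\ge0$. By Dold–Kan and (P2), we may take $m=0$. Then $T_k(P[1/f])$ is the colimit of $T_k(P)$ along $T_k(f)$.

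In $T(P)$, identity (3) and the sum formula give
$$\delta(J^NG_n)\subset J^{N-1}G_{pn},\qquad\varphi(J^NG_n)\subset J^NG_0.$$
So for $N>k$, the substitution $z_i\mapsto f^Nz_i$ sends every reduced monomial of degree $k$ and weight $w$ into $JG_w$. Thus $T_k(f)$ is nilpotent modulo $J$. Each $G_nT_k(P[1/f])$ is therefore a flat module $M$ with $JM=M$, and such a module is acyclic. ∎

## 4. The basic calculation

The object $Q=I^{-1}\otimes P_1$ corepresents $F^1$. Hence
$$E=\operatorname{fib}(P_0\to Q)$$
corepresents $\mathrm{gr}^0$. Write $x$ for the generator of $P_0$. Then $\mathrm{gr}^0E=\bar Ax$ and $\mathrm{Hdg}^1E=\bar A[-1]$. The connecting map
$$\beta:\mathrm{gr}^0\to\mathrm{gr}^1[1]\to\mathrm{Hdg}^1[1]$$
sends $x$ to a generator.

Let $P^\bullet$ be the Čech conerve of $E\to P_0$. It is the cosimplicial object with normalized complex $P_0\to Q$. So $P^m=P_0\oplus Q^m$ and $\operatorname{Tot}P^\bullet=E$.

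**Proposition 4.1.** Consider the squares of rings induced by $P_0\to Q$:
$$\begin{array}{ccc}\varphi_A^*G_\infty T(P_0)&\to&F^0T(P_0)\\\downarrow&&\downarrow\\\varphi_A^*G_\infty T(Q)&\to&F^0T(Q)\end{array}\qquad\qquad\begin{array}{ccc}\bar A[x]&\to&\mathrm{gr}^0T(P_0)\\\downarrow&&\downarrow\\\bar A&\to&\mathrm{gr}^0T(Q).\end{array}$$

(a) The left square is a derived pushout.

(b) If $(*)$ holds, the right square is a derived pushout. Conversely, if $\bar A\to\pi_0(\mathrm{gr}^0T(Q)\otimes_{\mathrm{gr}^0T(P_0)}\bar A)$ is an isomorphism, then $(*)$ holds. Every prism satisfies $(*)$.

(c) Multiplication $\mathrm{gr}^0T(E)\otimes_{\bar A}\mathrm{Hdg}^1E\to\mathrm{Hdg}^1T(E)$ is an equivalence, and $\mathrm{Hdg}^nT(E)=0$ for $n\ge2$.

*Proof.* We first reduce to principal $I$. Let $A(s)$ be the Nagata ring, the localization of $A[s]$ at the polynomials whose coefficients generate the unit ideal. With $\delta(s)=0$ this set is $\varphi$-stable, so $A(s)$ is a δ-ring [BS, Lemma 2.15]. It is faithfully flat over $A$, and its maximal ideals are extended from $A$. If $a_0,\dots,a_r$ generate $I$, then $\sum a_is^i$ generates $IA(s)$.

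By Lemma 3.1 and (2), all objects and maps in the proposition commute with this base change. Condition $(*)$ is also unchanged.

So assume $I=(d)$. Identify $Q$ with $P_1$, with generator $z$; the map $P_0\to Q$ is then $x\mapsto dz$. Put $x_j=\delta^jx$, $z_j=\delta^jz$ and $y_j=\varphi(z_j)$. For $k=\sum a_jp^j$ in base $p$, put $z^{[k]}=\prod z_j^{a_j}$, and define $x^{[k]}$ likewise.

**(a)** By Lemma 3.1, the upper right ring is free over the upper left ring on the $x^{[k]}$. The lower right ring is free over the lower left ring $A[y_0,y_1,\dots]$ on the $d^kz^{[k]}$.

The ideal $(y_0,y_1,\dots)$ of $A\{z\}$ is δ-stable. Modulo this ideal, (3) gives $\delta^j(dz)\equiv d^{p^j}z_j$. By homogeneity,
$$x^{[k]}\longmapsto d^kz^{[k]}+\sum_{l<k}b_{kl}\,d^lz^{[l]},\qquad b_{kl}\in A[y_0,y_1,\dots].$$
This matrix is unitriangular, which proves (a).

**(b)** By Lemma 3.1, the right vertical map has the form
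$$\bar A[x_0,x_1,\dots]\to\bar A[y_0,y_1,\dots].$$
By homogeneity it sends $x_0$ to $0$, and for $j\ge1$ it sends
$$x_j\longmapsto c_jy_{j-1}+g_j(y_0,\dots,y_{j-2}),$$
where $g_j$ has no constant or linear term.

If every $c_j$ is a unit of $\bar A$, then $\bar A[x_1,x_2,\dots]\to\bar A[y_0,y_1,\dots]$ is an isomorphism, and the square is a derived pushout. Conversely, the augmented ring $\pi_0(\mathrm{gr}^0T(Q)\otimes_{\mathrm{gr}^0T(P_0)}\bar A)$ has module of indecomposables $\bigoplus_j\bar A/c_j$. So it remains to show that all $c_j$ are units exactly when $(*)$ holds.

Let $\mathfrak a$ be the augmentation ideal of $A\{z\}$. Expanding $\delta^j(dz)\in G_0$ in reduced monomials gives
$$\delta^j(dz)\equiv c_jy_{j-1}+e_jd^{p^j}z_j\pmod{\mathfrak a^2},$$
with $e_j\in A$ and a lift of $c_j$ to $A$. On the other hand, modulo $\mathfrak a^2$ we have $y_{j-1}\equiv pz_j$ and, by induction using (3), $\delta^j(dz)\equiv\varphi^j(d)z_j$. Hence
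$$\varphi^j(d)=pc_j+e_jd^{p^j}.\tag{5}$$
Apply $\delta$ to (5). Modulo $J$, the map $\delta$ is additive on $J$, kills $J^2$, and satisfies $\delta(pc)\equiv c^p$. Therefore
$$c_j^p\equiv\delta(d)^{p^j}\pmod J.\tag{6}$$

If the $c_j$ are units in $\bar A$, then (5) gives $(*)$. Now assume $(*)$, and let $\mathfrak m\supset I$ be a maximal ideal.

- If $p\notin\mathfrak m$, then $\varphi^j(d)\notin\mathfrak m$. So $c_j\notin\mathfrak m$ by (5).
- If $p\in\mathfrak m$, write $p=ad+b\varphi(d)$. Applying $\delta$ gives $1\equiv a^p\delta(d)+b^p\delta(d)^p$ modulo $J$. So $\delta(d)\notin\mathfrak m$, and $c_j\notin\mathfrak m$ by (6).

Thus all $c_j$ are units. The second case used only $p\in I+\varphi(I)A$. For a prism this condition holds, and every maximal ideal of $A$ and of $A(s)$ contains $p$. Hence prisms satisfy $(*)$.

**(c)** For a finite free $\mathbb Z_{(p)}$-module $V$, let $\Gamma(V)$ be the quotient of the free δ-ring on $V$ by the ideal generated by the $\varphi(f)$ with $f$ homogeneous of positive degree. In coordinates this ideal is $(y_{ij})$, so $\Gamma(V)$ is free on the monomials $\prod_iz_i^{[k_i]}$.

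In $\Gamma(V)$ we have $z_{i,j+1}=-z_{ij}^p/p$. Thus $\Gamma(V)\subset\mathrm{Sym}(V[1/p])$, and $z_i^{[k]}$ is a unit multiple of $z_i^k/k!$. So $\Gamma(V)$ is naturally the divided power algebra of $V$.

Let $V^\bullet$ be the cosimplicial module with normalized complex $\mathbb Z_{(p)}[-1]$. The inclusion $V^\bullet\otimes P_1\subset P^\bullet$ gives a cosimplicial δ-map from the free δ-ring on $V^\bullet$ to $G_\infty T(P^\bullet)$. It sends an element $f$ of degree $n$ into $G_n$. Taking the class of $d^nf$ defines a graded ring map to $\mathrm{Hdg}^*T(P^\bullet)$. For $n>0$ this map kills $\varphi(f)$, since $\varphi(f)\in G_0\subset G_{pn-1}$.

We obtain cosimplicial maps
$$\mathrm{gr}^0T(P^\bullet)\otimes_{\mathbb Z_{(p)}}\Gamma^n(V^\bullet)\to\mathrm{Hdg}^nT(P^\bullet).$$
They match the bases of Lemma 3.1, so they are isomorphisms. By (2) and the Eilenberg–Zilber theorem,
$$\mathrm{Hdg}^nT(E)\simeq\mathrm{gr}^0T(E)\otimes\operatorname{Tot}\Gamma^n(V^\bullet).$$
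The last factor is dual to $\mathrm{LSym}^n(\mathbb Z_{(p)}[1])=(\bigwedge^n\mathbb Z_{(p)})[n]$, so it vanishes for $n\ge2$. For $n=1$ the equivalence is the multiplication map in (c). ∎

## 5. Proof of the theorem

By Proposition 3.3(i), $\mathrm{gr}^0:\mathrm{Fr}_A\to\mathrm{DAlg}_{\bar A}$ preserves limits and colimits. So it has a left adjoint $\mathcal N$.

Let $\ell$ be the left adjoint of $\mathrm{gr}^0:\mathcal C\to\mathrm{Mod}_{\bar A}$. Then $\ell(\bar A)=E$. The unit $M\to\mathrm{gr}^0\ell M$ is an equivalence for $M=\bar A$, and hence for all $M$. Composing adjoints gives
$$\mathcal N_{\mathrm{LSym}(M)}=T(\ell M).$$

### Parts (1) and (2)

The first assertion of (1) follows from Proposition 3.3(ii), because $\mathrm{gr}^0\iota D=D\otimes_A\bar A$.

Consider the two transformations
$$\varphi_A^*G_\infty T(X)\to F^0T(X),\qquad\mathrm{gr}^0\mathrm{LSym}(X)\to\mathrm{gr}^0T(X).\tag{7}$$
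At $X=\ell M$ they are the Frobenius of $\mathcal N_R$ and the unit $R\to\mathrm{gr}^0\mathcal N_R$, for $R=\mathrm{LSym}(M)$.

All four functors in (7) carry colimits to colimits of algebras. Since $E[1]=\operatorname{cofib}(P_0\to Q)$, Proposition 4.1 shows that the first map is an equivalence at $E[1]^{\oplus r}$ for every $r$. Under $(*)$, so is the second.

Each map in (7) is a direct sum of maps $\alpha_k$ between polynomial functors. For the first map these are $\varphi_A^*G_\infty T_{k/p}\to F^0T_k$, with zero source if $p\nmid k$. For the second they are $\mathrm{gr}^0\mathrm{LSym}^k\to\mathrm{gr}^0T_k$. Indeed, these decompositions hold on $\mathcal P$, and hence everywhere by Lemma 2.1(i).

The polynomial functor $M\mapsto\operatorname{cofib}(\alpha_k)(\ell M[1])$ vanishes on finite free modules. By (P1), it vanishes on all of $\mathrm{Mod}_{\bar A}$. Thus Frobenius, and under $(*)$ the unit, are equivalences for every free derived algebra. By bar resolutions they are equivalences for every $R$.

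This proves (1), and shows that $(*)$ implies full faithfulness. Conversely, if $\mathcal N$ is fully faithful, the second map in (7) is an equivalence at $E[1]$. Taking $\pi_0$ and applying Proposition 4.1(b) gives $(*)$.

### Part (3)

Let $R=\bar A[x_1,\dots,x_r]$. By (2), $\mathrm{gr}^0\mathcal N_R=R$. The filtration is multiplicative, so the connecting map
$$\beta:R\to H^1(\mathrm{Hdg}^1\mathcal N_R)$$
is a natural $\bar A$-linear derivation. For $r=1$, Proposition 4.1(c) gives
$$\mathrm{Hdg}^*\mathcal N_R=R\oplus R\,\beta(x)[-1].$$

The functor $\mathrm{Hdg}^*\mathcal N$ preserves coproducts. So for any $r$, the complex $\mathrm{Hdg}^n\mathcal N_R$ is concentrated in cohomological degree $n$, and the total cohomology ring is the exterior $R$-algebra on the $\beta(x_i)$. Thus $\beta$ induces a natural isomorphism
$$\Omega^n_{R/\bar A}[-n]\simeq\mathrm{Hdg}^n\mathcal N_R.$$
It is an equivalence of graded $E_\infty$-algebras, because each weight $n$ part is a flat module placed in degree $n$.

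Both $\bigwedge^*\mathbb L_{-/\bar A}[-*]$ and $\mathrm{Hdg}^*\mathcal N$ preserve sifted colimits. So the equivalence extends to animated algebras, and in particular to flat ones. On $\mathrm{LSym}(M)$ the weight $n$ parts of the two functors are
$$\mathrm{LSym}(M)\otimes\textstyle\bigwedge^nM[-n]\qquad\text{and}\qquad\bigoplus_k\mathrm{Hdg}^nT_k(\ell M).$$
Both functors are tame in $M$. For the second, note that $\mathrm{Hdg}^nT_k(E^{\oplus r})$ is a totalization of discrete modules, and hence coconnective.

Lemma 2.1(iii) now extends the equivalence to all derived algebras. Formula (1) gives the filtration on $\mathcal D_R/I$.

### Part (4)

We use the following facts about a bounded prism.

- **(N1)** For a finitely generated polynomial algebra $R$, the complex $\Delta_{R/A}$ is the limit of the prisms in the prismatic site of $\widehat R$ over $A$. The conjugate filtration on $\bar\Delta_{R/A}=\Delta_{R/A}/I$ is $\tau^{\le n}$. These objects and the Nygaard filtration extend to animated algebras by completed sifted colimits [BS, §§4, 7], [BL, §§4.1, 5.1].

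- **(N2)** Call a quasisyntomic $\bar A$-algebra $S$ *large* if it is a quotient of some $\bar A\langle X_i^{1/p^\infty}\rangle$. For such $S$, the rings $\Delta_{S/A}$ and $\Delta^{(1)}_{S/A}$ are discrete, and $\mathrm{Fil}_N^n$ is the preimage of $I^n\Delta_{S/A}$ under the relative Frobenius. Frobenius identifies $\mathrm{gr}^n_N$ with the submodule $\mathrm{Fil}_n^{\rm conj}\bar\Delta_{S/A}\{n\}$ of $\bar\Delta_{S/A}\{n\}$ [BS, Theorem 15.2].

- **(N3)** For polynomial $R$, the objects $\Delta_{R/A}$ and $\mathrm{Fil}^\star_N\Delta^{(1)}_{R/A}$ are the limits of their values on large $S$ under $R$. Frobenius identifies $\mathrm{gr}^n_N$ with $\tau^{\le n}\bar\Delta_{R/A}\{n\}$ [BS, Theorem 15.3].

*Step 1: the unfiltered comparison.* Let $R=\bar A[x_1,\dots,x_r]$. By part (1), the prisms in the site of $\widehat R$ form a full subcategory of the complete derived δ-algebras under $\widehat{\mathcal D}_R$. This gives a natural map $\widehat{\mathcal D}_R\to\Delta_{R/A}$.

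Put $D^\bullet=G_\infty T((P^\bullet)^{\oplus r})$. Its terms are flat δ-$A$-algebras, so their completions are bounded prisms [BS, Lemma 3.7]. The object $\widehat D^0=A\{x_1,\dots,x_r\}^\wedge$ maps to every object $B$ of the site, by lifting the images of the $x_i$ from $B/I$ to $B$. Since $G_\infty T$ preserves pushouts, $\widehat D^\bullet$ is its Čech conerve. Hence
$$\Delta_{R/A}=\operatorname{Tot}\widehat D^\bullet=\widehat{\mathcal D}_R,$$
where the last equality is formula (2).

Since $\bar A$ has bounded $p$-power torsion, the completed modules $\widehat\Omega^n_{R/\bar A}$ are discrete. By part (3), the map $\widehat{\mathcal N}_R\to\iota\Delta_{R/A}$ therefore identifies $\mathrm{gr}^n\widehat{\mathcal N}_R$ with $\tau^{\le n}\bar\Delta_{R/A}\{n\}$. Taking sifted colimits, we obtain for all animated $R$
$$\widehat{\mathcal D}_R\simeq\Delta_{R/A},\qquad\mathrm{gr}^n\widehat{\mathcal N}_R\simeq\mathrm{Fil}_n^{\rm conj}\bar\Delta_{R/A}\{n\}.\tag{8}$$

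The functor $\varphi_A^*$ preserves maps that become equivalences after completion, since $\varphi(J)A$ and $J$ have the same radical. So part (1) gives $F^0\widehat{\mathcal N}_R=\Delta^{(1)}_{R/A}$. By Proposition 3.3(iii), its map to $\Delta_{R/A}$ is the relative Frobenius.

*Step 2: large algebras.* Let $S$ be large. We show by induction that $F^n\widehat{\mathcal N}_S$ is discrete and equals $\mathrm{Fil}_N^n$. Step 1 gives the case $n=0$. Given the case $n$, (8) and (N2) show that $F^n\to\mathrm{gr}^n$ is a surjection of discrete modules with kernel $\mathrm{Fil}_N^{n+1}$. This is the case $n+1$.

*Step 3: descent.* For polynomial $R$, Step 2 and (N3) give a natural map of filtered derived rings
$$\widehat{\mathcal N}_R\to\lim_{R\to S}\widehat{\mathcal N}_S=\mathrm{Fil}^\star_N\Delta^{(1)}_{R/A}.$$
On $F^0$ it is the identity of $\Delta^{(1)}_{R/A}$. It is compatible with the maps to $\iota\Delta_{R/A}$, so it is an equivalence on each $\mathrm{gr}^n$ by (8) and (N3). By induction it is an equivalence on each $F^n$.

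Sifted colimits extend this to all animated $R$. The formula for mapping spaces follows from Proposition 3.3(iv).

### Part (5)

By Proposition 3.3(iv), $\widehat{\mathcal N}$ is left adjoint to $\mathrm{gr}^0$ on complete objects. Its unit is an equivalence by part (2).

For a complete δ-frame $B$, the maps to $\mathrm{Hdg}^nB$ in the statement are those induced by part (3) and the counit $\widehat{\mathcal N}_{\mathrm{gr}^0B}\to B$. The conditions are necessary by parts (1) and (3). They are sufficient by the following lemma, applied to the counit.

**Lemma 5.1.** Let $B'\to B$ be a map of complete δ-frames whose completed Frobenius maps $(\varphi_A^*G_\infty)^\wedge\to F^0$ are equivalences. If it is an equivalence on every $\mathrm{Hdg}^n$, then it is an equivalence.

*Proof.* By induction it is an equivalence on every $\mathrm{gr}^n$. By formula (1), it is an equivalence on $G_\infty/I$, and hence on $\widehat G_\infty$. The Frobenius hypothesis makes it an equivalence on $F^0$. Induction then gives every $F^n$. ∎

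This completes the proof of the theorem. ∎

## 6. An application of the nonconnective case

**Corollary 6.1.** Let $(A,I)$ be a bounded prism and $X$ a quasi-compact quasi-affine $\bar A$-scheme. The Nygaard-filtered prismatic cohomology of the $p$-completion of $X$ is the initial complete δ-frame $B$ equipped with a map of derived $\bar A$-algebras $R\Gamma(X,\mathcal O_X)\to\mathrm{gr}^0B$.

*Proof.* Embed $X$ as an open subscheme of $\operatorname{Spec}R_0$, and cover it by finitely many principal opens. Then $R=R\Gamma(X,\mathcal O_X)$ is a finite limit of localizations $R_\sigma$ of $R_0$. By part (4) and Zariski descent, the cohomology in question is $\lim_\sigma\widehat{\mathcal N}_{R_\sigma}$.

Since $R\otimes_{R_0}R\simeq R$, we have $\mathbb L_{R/R_0}=0$. Therefore
$$\textstyle\bigwedge^n\mathbb L_{R/\bar A}=R\otimes_{R_0}\bigwedge^n\mathbb L_{R_0/\bar A}=\lim_\sigma\bigwedge^n\mathbb L_{R_\sigma/\bar A}.$$
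By part (3), the map $\widehat{\mathcal N}_R\to\lim_\sigma\widehat{\mathcal N}_{R_\sigma}$ is an equivalence on $\mathrm{Hdg}^*$. The Frobenius condition is stable under finite limits, so Lemma 5.1 applies. ∎
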